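\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\var}{\operatorname{var}}
\newcommand{\gap}{\operatorname{gap}}
\newcommand{\essinf}{\operatorname*{ess\,inf}}
\newcommand{\pf}{\noindent{\it Proof.}~}
\newcommand{\qed}{\hfill\rule{6pt}{6pt}\medskip}

\begin{document}

\begin{center}
{\LARGE\bf A short proof of the spectral gap formula\\[1mm]
for measure-valued $\alpha$-CIR models}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

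\begin{center}
\begin{minipage}[t]{12cm}
\small
Handa showed that the spectral gap of an ergodic measure-valued
$\alpha$-CIR model is half the essential infimum of its drift
coefficient $b$. We give a short, self-contained proof of this formula.
The one-dimensional Hardy inequality at its center follows from the
first order equation for the stationary Laplace exponent and a single
use of the Cauchy--Schwarz inequality. Schur's product theorem carries
it over to measures, and exponential test functions with a small
exponent show that the constant is sharp.
\end{minipage}
\end{center}

\section{Introduction}

The rate at which a Markov process approaches equilibrium in $L^2$ can
rarely be computed exactly when the process is non-reversible and moves
by jumps. Handa \cite{H14} computed it for the measure-valued
$\alpha$-CIR models, a family of branching processes with immigration
whose jumps are of stable type, and deduced from the result an
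algebraic rate of convergence for certain generalized Fleming--Viot
processes. The purpose of this paper is to prove his spectral gap
formula by a much shorter argument.

The main difficulty is already present in one dimension. Fix
$0<\alpha<1$ and define measures on $(0,\infty)$ by
\begin{equation}\label{n}
n_B(dy)=\frac{\alpha+1}{\Gamma(1-\alpha)}\frac{dy}{y^{\alpha+2}},
\qquad
n_I(dy)=\frac{\alpha}{\Gamma(1-\alpha)}\frac{dy}{y^{\alpha+1}}
=\frac{\alpha}{\alpha+1}\,y\,n_B(dy).
\end{equation}
Integrals against these measures, and against the L\'evy measures
below, are over $(0,\infty)$. For constants $a,b>0$, the operator
\begin{align*}
LF(z)={}&az\int n_B(dy)\,[F(z+y)-F(z)-yF'(z)]-\frac{b}{\alpha}zF'(z)\\
&+\int n_I(dy)\,[F(z+y)-F(z)]
\end{align*}
generates a continuous state branching process with immigration in the
sense of \cite{KW}. It is a jump analogue of the Cox--Ingersoll--Ross
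diffusion. Its stationary law is infinitely divisible, with Laplace
exponent $\psi(\lambda)=a^{-1}\log(1+ab^{-1}\lambda^\alpha)$ and L\'evy
measure $\Lambda$, say. The lower bound for the gap rests on a Hardy
inequality for functions with $F(0)=0$:
\begin{equation}\label{hardy0}
b\int\Lambda(dz)F(z)^2\le\int n_I(dy)F(y)^2
+a\int\Lambda(dz)\,z\int n_B(dy)\,[F(z+y)-F(z)]^2 .
\end{equation}
In \cite{H14} this is proved by a `method of intrinsic kernels'. Both
sides are encoded as kernels in two Laplace variables, mixed second
derivatives are computed, and the difference is rearranged into three
nonnegative definite pieces. To our knowledge this has remained the
only proof. We show that \eqref{hardy0} is a direct consequence of the
two elementary facts
\begin{equation}\label{two}
(b+a\lambda^\alpha)\psi'(\lambda)=\alpha\lambda^{\alpha-1},
\qquad
\frac{(p+q)^2}{z+y}\le\frac{p^2}{z}+\frac{q^2}{y}\quad(z,y>0).
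\end{equation}
The first expresses the left side of \eqref{hardy0} through the
increments of $F(z)^2/z$, and the second bounds those increments.

In the measure-valued model, $a$ and $b$ depend on a type, and
immigrants arrive with types governed by a finite measure $m$. The
formula to be proved is $\gap=\frac12\essinf b$. The two remaining steps
are also shortened. The multiple integral expansion used in \cite{H14}
to pass from \eqref{hardy0} to measures is replaced by one identity
between kernels. The large time analysis of the semigroup used there
for the upper bound is replaced by a first order Taylor expansion.

Several of the ideas have earlier sources. The plan of reducing to an
inequality for the L\'evy measure is due to Stannat \cite{St}, and was
adapted to this model, with exponential test functions, in \cite{H14}.
The power series comparison in our reduction is a kernel form of the
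Poincar\'e inequality on Poisson space \cite{Ch,Wu}, whose Fock space
treatment is in \cite{LP}. Our use of the second fact in \eqref{two} is
an instance of the ground state method for nonlocal Hardy inequalities
\cite{Fi,FS,BDK}, with the function $z$ as ground state. This choice was
suggested by the quotients $F(z)/z$ in the remainder formula (4.5) of
\cite{H14}, which we recover as well.

Section 2 describes the model and its test functions. In Section 3 we
compute the variance and the Dirichlet form and reduce the lower bound
to one dimension. Section 4 proves \eqref{hardy0} and the gap formula,
and Section 5 applies the formula to convergence to equilibrium.

\section{The model and its test functions}

Let $E$ be a compact metric space, $C_{++}(E)$ the set of strictly
positive continuous functions on $E$, and $\cM(E)$ the space of finite
Borel measures on $E$ with the weak topology. Write
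$\la\eta,f\ra=\int f\,d\eta$. Throughout, $0<\alpha<1$,
$a,b\in C_{++}(E)$ and a non-null $m\in\cM(E)$ are fixed, and
\[
\beta=\essinf b\quad\mbox{with respect to }m .
\]
The measure-valued $\alpha$-CIR model has generator
\begin{align}
\cL\Psi(\eta)={}&\int_E\eta(dr)\,a(r)\int n_B(dy)
\Big[\Psi(\eta+y\delta_r)-\Psi(\eta)-y\frac{\delta\Psi}{\delta\eta}(r)\Big]
-\frac1\alpha\Big\la\eta,b\frac{\delta\Psi}{\delta\eta}\Big\ra\nonumber\\
&+\int_E m(dr)\int n_I(dy)\,[\Psi(\eta+y\delta_r)-\Psi(\eta)],\label{L}
\end{align}
where $\frac{\delta\Psi}{\delta\eta}(r)$ is the derivative of
$y\mapsto\Psi(\eta+y\delta_r)$ at $0$. Its initial domain $\cF$
consists of the functions
\begin{equation}\label{cyl}
\Psi(\eta)=\varphi(\la\eta,f_1\ra,\dots,\la\eta,f_n\ra),
\qquad n\ge1,\quad f_i\in C_{++}(E),
\end{equation}
with $\varphi\in C^2(\R_+^n)$ of compact support. This is a vector
space, since each $\la\eta,f_i\ra$ is comparable to $\eta(E)$. We shall
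work instead with the linear span $\cD$ of the functions
$\Psi_f(\eta)=e^{-\la\eta,f\ra}$, $f\in C_{++}(E)$.

For $r\in E$ and $\lambda,z\ge0$ put
\[
R_r(\lambda)=\frac{a(r)\lambda^{\alpha+1}+b(r)\lambda}{\alpha},\quad
\psi_r(\lambda)=\frac1{a(r)}\log\Big(1+\frac{a(r)}{b(r)}\lambda^\alpha\Big),\quad
u_\lambda(z)=1-e^{-\lambda z}.
\]
Then
\begin{equation}\label{basic}
\psi_r'(\lambda)R_r(\lambda)=\lambda^\alpha\quad(\lambda>0),
\qquad u_su_t=u_s+u_t-u_{s+t}.
\end{equation}
The standard integrals
\begin{equation}\label{stable}
\int n_I(dy)\,u_\lambda(y)=\lambda^\alpha,\qquad
\int n_B(dy)\,[\lambda y-u_\lambda(y)]=\frac{\lambda^{\alpha+1}}{\alpha}
\end{equation}
give
\begin{equation}\label{Lexp}
\cL\Psi_f(\eta)=\Psi_f(\eta)
\Big[\int_E\eta(dr)R_r(f(r))-\la m,f^\alpha\ra\Big].
\end{equation}
Let $\sigma_t$ be the law on $(0,\infty)$ with Laplace transform
$e^{-t\lambda^\alpha}$, and set
$\Lambda_r=a(r)^{-1}\int_0^\infty t^{-1}e^{-tb(r)/a(r)}\sigma_t\,dt$.
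By Frullani's integral,
\begin{equation}\label{Levy}
\psi_r(\lambda)=\int\Lambda_r(dz)\,u_\lambda(z),\qquad
\psi_r'(\lambda)=\int\Lambda_r(dz)\,ze^{-\lambda z}\quad(\lambda>0).
\end{equation}
The stationary distribution $Q$ of the model is determined by
\begin{equation}\label{Q}
\EE[\Psi_f]=e^{-\psi(f)},\qquad \psi(f):=\int_Em(dr)\,\psi_r(f(r)).
\end{equation}
It is the law of $\sum_iz_i\delta_{r_i}$ for a Poisson process
$\{(r_i,z_i)\}$ with intensity $m(dr)\Lambda_r(dz)$. Here and below,
$\EE$ and $\var$ refer to $Q$.

As in \cite{H14}, let $\overline{\cL}$ be the closure of $(\cL,\cF)$ in
$L^2(Q)$, let $\cE(\Psi)=-\EE[\Psi\,\overline{\cL}\Psi]$, and define
\[
\gap(\overline{\cL})=\sup\{\kappa\ge0:\ \kappa\var(\Psi)\le\cE(\Psi)
\mbox{ for all }\Psi\in D(\overline{\cL})\}.
\]
(Closability is known. It also follows from the arguments below, which
show that $\cL$ is dissipative on a dense domain.) A routine
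approximation allows us to forget about $\cF$.

\begin{lm}\label{core}
The graphs of $(\cL,\cF)$ and $(\cL,\cD)$ have the same closure for
uniform convergence, hence also in $L^2(Q)\times L^2(Q)$. In particular,
$D(\overline{\cL})$ may be replaced by $\cD$ in the definition of
$\gap(\overline{\cL})$.
\end{lm}

\pf Write $|x|=x_1+\dots+x_n$ and
$\|\varphi\|_*=\sup_{x\in\R_+^n}(1+|x|)\sum_{|\gamma|\le2}|\partial^\gamma\varphi(x)|$.
Let $\Psi$ have the form \eqref{cyl} with $\|\varphi\|_*<\infty$, and
let $C$ denote constants independent of $\varphi$, $\eta$ and $r$.
On $y\ge0$, the function $y\mapsto\Psi(\eta+y\delta_r)$ and its first
two derivatives are bounded by $M=C\|\varphi\|_*/(1+\eta(E))$.
The two brackets in \eqref{L} are therefore at most $2M(y\wedge y^2)$
and $2M(1\wedge y)$ in absolute value, and so
\[
\|\Psi\|_\infty+\|\cL\Psi\|_\infty\le C\|\varphi\|_* .
\]
A compactly supported $\varphi$ can be written as
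$e^{-|x|}g(e^{-x_1},\dots,e^{-x_n})$ with $g\in C^2([0,1]^n)$.
Approximating $g$ in $C^2$ by polynomials approximates $\varphi$ in
$\|\cdot\|_*$, and the approximants define elements of $\cD$.
Conversely, if $\chi\in C^2(\R_+)$ has compact support and equals $1$
near $0$, then $e^{-x}\chi(x/N)\to e^{-x}$ in $\|\cdot\|_*$ as
$N\to\infty$. The last assertion holds because $\var$ and $\cE$ are
continuous in the graph norm. \qed

\section{The Dirichlet form and reduction to one dimension}

Put $e_f=e^{\psi(f)}\Psi_f$, so that $\EE[e_f]=1$. For $s,t>0$ define
\begin{align*}
k_r(s,t)&=\psi_r(s)+\psi_r(t)-\psi_r(s+t),\\
\ell_r(s,t)&=s^\alpha+t^\alpha-\psi_r'(s+t)\,[R_r(s)+R_r(t)],
\end{align*}
and for $f,g\in C_{++}(E)$ define
\[
k(f,g)=\int_Em(dr)\,k_r(f(r),g(r)),\qquad
\ell(f,g)=\int_Em(dr)\,\ell_r(f(r),g(r)).
\]
Let $\cU$ be the linear span of the $u_\lambda$, $\lambda>0$. By
\eqref{basic} it is an algebra. All sums over $i,j$ below are finite,
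with real coefficients.

\begin{lm}\label{forms}
{\rm(i)} If $\Psi=\sum_ic_ie_{f_i}\in\cD$, then
\[
\var(\Psi)=\sum_{i,j}c_ic_j\big(e^{k(f_i,f_j)}-1\big),\qquad
2\cE(\Psi)=\sum_{i,j}c_ic_j\,\ell(f_i,f_j)\,e^{k(f_i,f_j)} .
\]
{\rm(ii)} If $F=\sum_ic_iu_{\lambda_i}\in\cU$, then
\begin{align*}
\sum_{i,j}c_ic_jk_r(\lambda_i,\lambda_j)&=\int\Lambda_r(dz)F(z)^2,\\
\sum_{i,j}c_ic_j\ell_r(\lambda_i,\lambda_j)&=\int n_I(dy)F(y)^2
+a(r)\int\Lambda_r(dz)\,z\int n_B(dy)\,[F(z+y)-F(z)]^2 .
\end{align*}
\end{lm}

\pf (i) By \eqref{Q}, $\EE[e_fe_g]=e^{k(f,g)}$. Differentiating
\eqref{Q} at $f+g$ in a direction $w\in C(E)$, which is allowed because
$f+g$ is bounded away from $0$, gives
\[
\EE[e_fe_g\la\eta,w\ra]=e^{k(f,g)}\int_Em(dr)\,\psi_r'(f(r)+g(r))\,w(r).
\]
Together with \eqref{Lexp} this yields
$-\EE[e_g\cL e_f+e_f\cL e_g]=\ell(f,g)e^{k(f,g)}$.
Both formulas follow by bilinearity.

(ii) By \eqref{basic}, \eqref{stable} and \eqref{Levy},
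$k_r(s,t)=\int u_su_t\,d\Lambda_r$ and
\begin{align*}
\ell_r(s,t)&=[s^\alpha+t^\alpha-(s+t)^\alpha]
+\psi_r'(s+t)\,[R_r(s+t)-R_r(s)-R_r(t)]\\
&=\int u_su_t\,dn_I+a(r)\int\Lambda_r(dz)\,ze^{-(s+t)z}\int u_su_t\,dn_B .
\end{align*}
Now use $e^{-sz}u_s(y)=u_s(z+y)-u_s(z)$ and bilinearity. \qed

For a symmetric kernel $K$, write $K\succeq0$ if every finite matrix
$(K(x_i,x_j))$ is nonnegative definite. This property is preserved by
nonnegative linear combinations, integrals and pointwise limits. By
Schur's product theorem \cite[Theorem 7.5.3]{HJ}, the pointwise product
of two such kernels has it too. Lemma \ref{forms}\,(ii) shows that
$k_r\succeq0$, and that the hypothesis of the next theorem is exactly
\eqref{hardy0} for $F\in\cU$.

\begin{thm}\label{reduce}
If $\ell_r-b(r)k_r\succeq0$ for every $r\in E$, then
$\gap(\overline{\cL})\ge\beta/2$.
\end{thm}

\pf Since $k_r\succeq0$ and $b\ge\beta$ $m$-a.e., integration over $r$
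gives $k\succeq0$ and $\ell-\beta k\succeq0$. With all products and
powers taken pointwise, Schur's theorem then gives
\[
\ell e^k-\beta(e^k-1)=(\ell-\beta k)\,e^k
+\beta\sum_{n\ge2}\frac{n-1}{n!}\,k^n\ \succeq\ 0 .
\]
By Lemma \ref{forms}\,(i) this says that $2\cE\ge\beta\var$ on $\cD$.
Apply Lemma \ref{core}. \qed

\section{The Hardy inequality and the spectral gap}

We first prove \eqref{hardy0}, with a slightly better constant. In the
following theorem and its proof, $r$ is fixed and $a,b,\psi,\Lambda$
stand for $a(r),b(r),\psi_r,\Lambda_r$.

\begin{thm}\label{hardy}
For every $F\in\cU$,
\begin{equation}\label{H}
b\int\Lambda(dz)F(z)^2\le\int n_I(dy)F(y)^2
+\frac{\alpha a}{\alpha+1}\int\Lambda(dz)\,z\int n_B(dy)\,[F(z+y)-F(z)]^2 .
\end{equation}
\end{thm}

\pf We claim that every $H\in\cU$ satisfies
\begin{equation}\label{id}
b\int H\,d\Lambda=\int H\,dn_I
+a\int\Lambda(dz)\,z\int n_I(dy)\Big[\frac{H(z+y)}{z+y}-\frac{H(z)}{z}\Big],
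\end{equation}
with absolutely convergent integrals. By linearity it is enough to take
$H=u_\lambda$. Then $H(z)/z=\int_0^\lambda e^{-sz}ds$, so the bracket
equals $-\int_0^\lambda e^{-sz}u_s(y)\,ds$. By Tonelli's theorem,
\eqref{stable} and \eqref{Levy}, the claim reads
\[
b\psi(\lambda)=\lambda^\alpha-a\int_0^\lambda s^\alpha\psi'(s)\,ds ,
\]
which is the integrated form of
$(b+as^\alpha)\psi'(s)=\alpha s^{\alpha-1}$.

Now take $H=F^2\in\cU$ in \eqref{id}. By the Cauchy--Schwarz inequality
in \eqref{two},
\begin{equation}\label{CS}
\frac{F(z+y)^2}{z+y}-\frac{F(z)^2}{z}\le\frac{[F(z+y)-F(z)]^2}{y}.
\end{equation}
Since $y^{-1}n_I(dy)=\frac{\alpha}{\alpha+1}n_B(dy)$, this proves
\eqref{H}. \qed

We can now prove the main result, Theorem 4.3 of \cite{H14}.

\begin{thm}\label{main}
For all $0<\alpha<1$, $a,b\in C_{++}(E)$ and non-null $m\in\cM(E)$,
\[
\gap(\overline{\cL})=\frac12\essinf b .
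\]
\end{thm}

\pf Put $\kappa=\gap(\overline{\cL})$. Theorem \ref{hardy} and Lemma
\ref{forms}\,(ii) verify the hypothesis of Theorem \ref{reduce}, so
$\kappa\ge\beta/2$.

For the converse, note that as $\lambda\downarrow0$, uniformly in $r$,
\begin{align*}
k_r(\lambda,\lambda)&=2\psi_r(\lambda)-\psi_r(2\lambda)
=(2-2^\alpha)\frac{\lambda^\alpha}{b(r)}+O(\lambda^{2\alpha}),\\
\ell_r(\lambda,\lambda)&=2\lambda^\alpha
-(2\lambda)^\alpha\frac{2R_r(\lambda)}{R_r(2\lambda)}
=(2-2^\alpha)\lambda^\alpha+O(\lambda^{2\alpha}).
\end{align*}
Take $h\in C_{++}(E)$ and $f=(\varepsilon bh)^{1/\alpha}$. By Lemma
\ref{forms}\,(i), as $\varepsilon\downarrow0$,
\[
\var(e_f)=(2-2^\alpha)\varepsilon\la m,h\ra+O(\varepsilon^2),\qquad
2\cE(e_f)=(2-2^\alpha)\varepsilon\la m,bh\ra+O(\varepsilon^2).
\]
Since $2-2^\alpha>0$, it follows that $\kappa<\infty$ and
$\la m,(b-2\kappa)h\ra\ge0$. Choosing $h=(2\kappa-b)^++\delta$ and
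letting $\delta\downarrow0$, we find that $b\ge2\kappa$ $m$-a.e. Thus
$\kappa\le\beta/2$. \qed

\noindent{\it Remarks.}~(i) The proof of Theorem \ref{hardy} also gives
the exact remainder. The right side of \eqref{CS} exceeds the left side
by
\[
\frac{z(z+y)}{y}\,\Delta(z,y)^2,\qquad
\Delta(z,y):=\frac{F(z)}{z}-\frac{F(z+y)}{z+y},
\]
and $y^{-1}(z+y)n_I(dy)=\frac{\alpha}{\alpha+1}z\,n_B(dy)+n_I(dy)$.
Hence the right side of \eqref{hardy0} exceeds the left side by $a$
times
\begin{align*}
&\frac{\alpha}{\alpha+1}\int\Lambda(dz)\,z^3\int n_B(dy)\,\Delta(z,y)^2
+\int\Lambda(dz)\,z^2\int n_I(dy)\,\Delta(z,y)^2\\
&\qquad+\frac1{\alpha+1}\int\Lambda(dz)\,z\int n_B(dy)\,[F(z+y)-F(z)]^2 .
\end{align*}
For $a=b=1$ this is the identity in Theorem 4.2 of \cite{H14}, where
$F-F(0)$ plays the role of our $F$.

(ii) At $\alpha=1$ the gap is $\essinf b$ rather than half of it, as
noted in \cite{H14}. In the proof above this discontinuity appears as
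the vanishing of the factor $2-2^\alpha$.

\section{An application to convergence to equilibrium}

The transition semigroup of the model is given by
\begin{equation}\label{T}
T(t)\Psi_f(\eta)=\exp\Big[-\la\eta,V_tf\ra
-\int_0^t\la m,(V_sf)^\alpha\ra\,ds\Big],\qquad f\in C_{++}(E),
\end{equation}
where $V_tf\in C_{++}(E)$ solves $\partial_tV_tf(r)=-R_r(V_tf(r))$ with
$V_0f=f$. This is the usual description of a branching process with
immigration; see \cite{Li} and \cite[Section 2]{H14}. It has not been
needed so far.

\begin{thm}\label{decay}
For all $\Psi\in L^2(Q)$ and $t\ge0$,
\[
\var(T(t)\Psi)\le e^{-\beta t}\var(\Psi),
\]
and $\beta$ cannot be replaced by a larger constant.
\end{thm}

\pf By \eqref{basic},
$\frac{d}{dt}\psi(V_tf)=-\la m,(V_tf)^\alpha\ra$, so \eqref{T} becomes
$T(t)e_f=e_{V_tf}$. Thus $\cD$ is invariant, $Q$ is indeed stationary,
and $T(t)$ is a contraction of $L^2(Q)$. The chain rule and
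\eqref{basic} also give $\frac{d}{dt}k(V_tf,V_tg)=-\ell(V_tf,V_tg)$.
By Lemma \ref{forms}\,(i) and Theorem \ref{main}, for $\Psi\in\cD$,
\[
\frac{d}{dt}\var(T(t)\Psi)=-2\cE(T(t)\Psi)\le-\beta\var(T(t)\Psi).
\]
This proves the estimate on $\cD$. By the Stone--Weierstrass theorem,
the algebra $\cD$ is uniformly dense in the continuous functions on
$\cM(E)$ vanishing at infinity. It is therefore dense in $L^2(Q)$, and
the estimate extends. If the estimate holds with $\beta'$ in place of
$\beta$, differentiation at $t=0$ gives $\beta'\var\le2\cE$ on $\cD$.
Then $\beta'\le\beta$ by Lemma \ref{core} and Theorem \ref{main}. \qed

The application to generalized Fleming--Viot processes in Section 5 of
\cite{H14} takes Theorem \ref{main} with $a\equiv b\equiv1$ as its input
and can be carried out from there without change.

\end{document}
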